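\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{framed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Split}{\mathtt{Split}}

\title{Density Nets, Separated Clusters, and Sharp Nonlinear\\
Dvoretzky Theorems for Planar and Doubling Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every $n$-point planar, minor-free, or doubling metric has a subset of
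$n^{1-\eps}$ points that embeds into Hilbert space with distortion $O(1/\sqrt{\eps})$, and that this
order is optimal.\footnote{In the abstract, constants may depend on the excluded minor or the doubling
constant.} To our knowledge the best previous bound for these classes was $O(1/\eps)$, which holds for all
metrics \cite{MN07,NT12}. More generally, for each of these classes and every target $L_p$, the optimal
distortion of large subsets agrees up to constants with the worst distortion of a space with
$e^{\Theta(1/\eps)}$ points in the class. We also obtain the sharp analogue for Hausdorff dimension in
compact doubling spaces, with a finite-dimensional Euclidean target.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The \emph{nonlinear Dvoretzky problem} of Bourgain, Figiel, and Milman \cite{BFM86} asks how large a
nearly Euclidean subset one can find in a given finite metric space. It complements the
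\emph{embedding problem}, in which all points must be kept. For arbitrary metrics both problems are
solved. Every $n$-point metric embeds into Hilbert space with distortion $O(\log n)$ \cite{Bou85}. It
also has $n^{1-\eps}$ points that embed with distortion $O(1/\eps)$ \cite{BLMN05,MN07,NT12}. Expanders
lead to matching lower bounds in both cases.

The embedding problem has a better answer for structured metrics. For shortest-path metrics of planar
or minor-free graphs, and for doubling metrics, the worst distortion is $\Theta(\sqrt{\log n})$
\cite{Rao99,NR03,GKL03,KLMN05}. We know of no corresponding improvement for the Dvoretzky problem.
The proofs of the $O(1/\eps)$ bound cannot give one, because they produce a subset that is close to an
\emph{ultrametric}, and for ultrametrics $1/\eps$ is the right order already when the space is a path.

Our main result determines the order in $\eps$ for these classes. Below, $c_p(Y)$ denotes the least
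distortion of an embedding of $Y$ into $L_p$.

\begin{theorem}[Large Euclidean Subsets]
\label{thm:main}
Let $\eps\in(0,1)$ and let $X$ be an $n$-point metric space. Suppose that $X$ is $\lambda$-doubling, and
put $\alpha=\log\lambda$, or that $X$ is $K_h$-minor-free, and put $\alpha=\log h$. Then there is
$Y\subseteq X$ with
\[
|Y|\ge n^{1-\eps}\qquad\text{and}\qquad c_2(Y)\le \frac{C\alpha}{\sqrt{\eps}}.
\]
Conversely, for every $\eps\in(0,1)$ there are arbitrarily large $C$-doubling planar metrics $X$ in which
every subset $Y$ with $|Y|\ge|X|^{1-\eps}$ has $c_2(Y)\ge 1/(C\sqrt{\eps})$.
\end{theorem}

The proof has two parts. The first is a decomposition which breaks a cluster into well-separated pieces
of much smaller mass, while discarding only a bounded fraction of it. The relative positions of the
pieces are described by just $e^{O(\alpha/\eps)}$ centers, so we only ever need to embed sets of that size.
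The second is a converse, which turns any small space that is hard to embed into a large space all of
whose large subsets are hard to embed.

\paragraph{Paper Organization.}
Section~\ref{sec:notation} fixes notation. Section~\ref{sec:transfer} states our results for other targets
and for Hausdorff dimension. Section~\ref{sec:separable} isolates the property of planar and doubling
metrics that the decomposition needs, and Section~\ref{sec:overview} outlines the argument. We analyze
one step of the decomposition in Section~\ref{sec:split} and iterate it in Section~\ref{sec:upper} to get the
upper bounds. Section~\ref{sec:lower} proves the lower bounds.

\subsection{General Notation}
\label{sec:notation}
The letter $C$ denotes a universal constant whose value may change between occurrences, and logarithms
are natural. We write $d$ for the metric and $B(x,r)$ for a closed ball. A map into a normed space has
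distortion at most $D$ if, after rescaling, it multiplies every distance by a factor in $[1,D]$.

For $\lambda\ge2$, a space is \emph{$\lambda$-doubling} if each of its bounded subsets $S$ can be partitioned
into at most $\lambda$ sets of diameter at most $\diam(S)/2$. This agrees with the definition by balls up to a
fixed power of $\lambda$. A finite space is \emph{planar} if it is a set of vertices in a connected planar graph
with positive edge lengths, with the shortest-path distance. We define \emph{$K_h$-minor-free} spaces in the
same way, for $h\ge5$. All three classes are closed under taking subsets.

\subsection{A Transfer Theorem for General Targets}
\label{sec:transfer}
Theorem~\ref{thm:main} is an instance of an equivalence between the two problems above. Let $\cC$ be a class
of finite metric spaces and $1\le p<\infty$. Define
\begin{align*}
c_p(\cC,m)&=\sup\{c_p(M): M\in\cC,\ |M|\le m\},\\
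D_p(\cC,\eps)&=\sup_{X\in\cC}\ \min\{c_p(Y): Y\subseteq X,\ |Y|\ge|X|^{1-\eps}\}.
\end{align*}

\begin{theorem}[Transfer Theorem]
\label{thm:transfer}
Let $\cC$ be the class of finite planar, $K_h$-minor-free, or $\lambda$-doubling metrics. There is a constant
$a$, depending only on $\cC$, such that for all $1\le p<\infty$ and $\eps\in(0,1)$,
\[
a^{-1}\,c_p\big(\cC,e^{1/(20\eps)}\big)\ \le\ D_p(\cC,\eps)\ \le\ a\,c_p\big(\cC,e^{a/\eps}\big).
\]
\end{theorem}

Thus any sharp embedding theorem for one of these classes yields a sharp Dvoretzky theorem, with
$1/\eps$ in place of $\log n$. We record the known embedding bounds. The \emph{decomposability modulus} of $M$
is the infimum of those $\alpha_M\ge1$ such that, for each $\Delta>0$, some random partition of $M$ into sets of
diameter at most $\Delta$ keeps each ball $B(x,\Delta/\alpha_M)$ uncut with probability at least $1/2$.

\begin{lemma}[Known bounds]
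\label{lem:known}
Let $M$ range over finite metric spaces with at least two points.
\begin{enumerate}
\item \cite{KLMN05} For $p\ge2$ we have $c_p(M)\le C\alpha_M^{1-1/p}(\log|M|)^{1/p}$. For $1\le p\le2$ we
have $c_p(M)\le c_2(M)$. If $M$ is $\lambda$-doubling then $\alpha_M\le C\log\lambda$ \cite{GKL03}.
\item \cite{LP01,MN13c} The level-$k$ Laakso graph is planar and $C$-doubling, has $e^{\Theta(k)}$ vertices,
and has $c_p=\Omega_p(k^{1/\max\{p,2\}})$ for $1<p<\infty$.
\item \cite{NY18} The ball of radius $R$ in the discrete $5$-dimensional Heisenberg group is $C$-doubling, has
$R^{\Theta(1)}$ points, and has $c_1=\Omega(\sqrt{\log R})$.
\end{enumerate}
\end{lemma}

Take $\lambda$ to be at least a suitable universal constant. Theorem~\ref{thm:transfer} then gives, for all three
classes,
\[
D_p(\cC,\eps)=\Theta_{\cC,p}\big(\eps^{-1/\max\{p,2\}}\big)\qquad(1<p<\infty).
\]
For doubling metrics it also gives $D_1(\cC,\eps)=\Theta_{\cC}(\eps^{-1/2})$. For $K_h$-minor-free metrics it
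shows that $D_1(\cC,\eps)$ stays bounded as $\eps\to0$ if and only if the whole class embeds into $L_1$ with
bounded distortion, which is the conjecture of \cite{GNRS04}.

\paragraph{Compact spaces:}
Our construction works for arbitrary measures, and for doubling spaces it uses boundedly many
coordinates. This gives the following statement about Hausdorff dimension, which we denote by $\dim$.

\begin{theorem}[Subsets of Large Hausdorff Dimension]
\label{thm:hausdorff}
Let $\eps\in(0,1)$. Every compact $\lambda$-doubling space $X$ has a closed subset $Y$ with
$\dim Y\ge(1-\eps)\dim X$ that embeds into $\ell_2^k$, where $k\le C\eps^{-1}\log\lambda$, with distortion at most
$C\eps^{-1/2}\log\lambda$. If $X$ is a subset of Hilbert space, the distortion is at most $C$. Conversely, there is a
compact $C$-doubling space $X$ in which every $Y$ with $\dim Y\ge(1-\eps)\dim X$ has
$c_2(Y)\ge1/(C\sqrt\eps)$.
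\end{theorem}

\subsection{Separable Metrics}
\label{sec:separable}
The decomposition uses a single property of the space: at any scale, a fixed fraction of the mass can be
placed in clusters whose gaps are comparable to that scale.

\begin{definition}[Separability]
\label{def:separable}
Let $K\ge1$ and $0<c\le1$. A finite metric space $X$ is \emph{$(K,c)$-separable} if for every $\Delta>0$ and
every measure $\mu$ on $X$ there is a family of subsets of $X$, each of diameter at most $\Delta$ and any two at
distance at least $c\Delta$, whose union has measure at least $\mu(X)/K$.
\end{definition}

\begin{lemma}
\label{lem:doubling}
A finite $\lambda$-doubling space is $(\lambda^3,1)$-separable.
\end{lemma}
\begin{proof}
Take a maximal set of points with pairwise distances greater than $\Delta/2$. Its Voronoi cells have diameter
at most $\Delta$. A ball of radius $2\Delta$ splits into $\lambda^3$ sets of diameter at most $\Delta/2$, so it contains at
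most $\lambda^3$ of the chosen points. We may therefore color these points greedily with $\lambda^3$ colors so that
points of equal color are more than $2\Delta$ apart. Cells of equal color are at distance at least $\Delta$, and we
keep the color of largest measure.
\end{proof}

\begin{lemma}
\label{lem:minor}
There is a universal $\gamma_0\in(0,1]$ such that every $K_h$-minor-free space $X$ is $(h^C,\gamma_0)$-separable and
has $\alpha_X\le C\log h$.
\end{lemma}
\begin{proof}
Conroy and Filtser \cite{CF25} prove that for each $\Delta>0$ there is a random partition into sets of diameter
at most $\Delta$ that keeps each ball $B(x,\gamma\Delta)$ uncut with probability at least $e^{-C\gamma\log h}$, for all
$0\le\gamma\le\gamma_0$. Taking $\gamma$ to be a small multiple of $1/\log h$ bounds $\alpha_X$. For separability, delete every
$x$ for which $B(x,\gamma_0\Delta)$ is cut. What remains of different parts is at distance at least $\gamma_0\Delta$, and
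the expected remaining measure is at least $h^{-C}\mu(X)$.
\end{proof}

Planar graphs exclude $K_5$, so they are covered by Lemma~\ref{lem:minor}. For fixed $h$ the earlier
decomposition of \cite{KPR93} would also suffice.

\subsection{Overview of the Construction}
\label{sec:overview}
In the $O(\sqrt{\log n})$ embeddings of planar and doubling metrics, the expansion of a pair accumulates over
all the scales above it. A gap stops this accumulation. If the space consists of clusters that are far apart
compared with their diameters, then we can embed the set of clusters and the inside of each cluster
separately, and the distortions do not compound.

By Definition~\ref{def:separable}, creating gaps costs a factor $O(K)$ in the number of points. To finish with
$n^{1-\eps}$ points we can pay this once each time the size of a cluster drops by a factor $K^{\Theta(1/\eps)}$. So we
set $\theta=(2K)^{-1/\eps}$, and around each point $x$ we create gaps at the radius $r(x)$ where the ball around
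$x$ first holds a $\theta$ fraction of the mass.

This may produce a huge number of clusters, as it does in a star. However, at most $1/\theta$ of the balls
$B(x,r(x))$ can be disjoint. Hence there is a set of $1/\theta$ centers which locates every cluster to within a
constant multiple of its own scale. Pairs of clusters that are far apart compared with their scales are
separated by an embedding of the centers. All other pairs are separated by adding one new coordinate for each
cluster. The distortion is thus governed by sets of $1/\theta$ points, and $\sqrt{\log(1/\theta)}$ has order
$1/\sqrt\eps$.

For the converse we start with an $N$-point space $M$ of large distortion. Duality and Lipschitz extension give
weights on $M$ such that every subset of weight at least $3/4$ still has large distortion. We then compose $M$
with itself many times. A subset of small distortion loses a constant fraction at each level, while the whole
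space grows by a factor $O(N)$. This corresponds to $\eps\approx1/\log N$.

\subsection{Related Work}
\label{sec:related}

\paragraph{Metric Ramsey theory.}
Bartal, Linial, Mendel, and Naor \cite{BLMN05} found subsets of polynomial size with constant distortion and
proved the $\Omega(1/\eps)$ lower bound for general metrics. The matching upper bound is due to Mendel and Naor
\cite{MN07}, with a better constant in \cite{NT12}. Mendel and Naor proved the $O(1/\eps)$ bound for Hausdorff
dimension in \cite{MN13a}, and Mendel \cite{Men22} gave a simpler proof for doubling spaces. All of these upper
bounds go through ultrametrics. Allowing arbitrary trees does not help much: the lower bound of \cite{BFN19}
for Ramsey tree covers holds for metrics that are both planar and doubling.

\paragraph{Embeddings of planar and doubling metrics.}
The $O(\sqrt{\log n})$ bounds are due to Rao \cite{Rao99} and to Gupta, Krauthgamer, and Lee \cite{GKL03}. We use
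their common refinement, measured descent \cite{KLMN05}, as a black box. Recent preprints embed planar and
bounded-treewidth metrics into $L_1$ with constant distortion \cite{OAI26}, so for those two classes the
Dvoretzky problem with target $L_1$ needs no subset at all.

\paragraph{Borrowed techniques.}
The radii $r(x)$ appear in measured descent, and our set of centers is a \emph{density net} in the sense of Chan,
Dinitz, and Gupta \cite{CDG06}. The form of the mass bound \eqref{eq:mass} is that of the ultrametric skeleton
theorem \cite{MN13b}, which is closely tied to Talagrand's majorizing measures. Metric composition as a source
of lower bounds comes from \cite{BLMN05}. What is new here is the use of density nets to reduce the Dvoretzky
problem to spaces of size $e^{O(1/\eps)}$, together with the converse reduction.

\paragraph{Future work.}
Our bounds are sharp in $\eps$, but we do not determine the dependence on $\lambda$ or $h$. In particular,
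Theorem~\ref{thm:main} improves on $O(1/\eps)$ only when $\alpha$ is small compared with $\eps^{-1/2}$. It would be
interesting to know whether $O(\sqrt{\alpha/\eps})$ holds, in analogy with the $O(\sqrt{\alpha\log n})$ bound of
\cite{KLMN05}.

\section{Splitting a Cluster}
\label{sec:split}
This section describes one step of the decomposition. Fix a finite $(K,c)$-separable space $X$, a probability
measure $\mu$ on $X$ that gives every point positive mass, and $\theta\in(0,1)$. The procedure below takes a set
$Z\subseteq X$ with $|Z|\ge2$. It returns a set $N\subseteq Z$ of \emph{centers} and a family of disjoint nonempty subsets of
$Z$, called the \emph{children} of $Z$. Each child $U$ comes with a \emph{scale} $\rho(U)\ge0$. Throughout this section,
balls are taken inside $Z$.

\begin{framed}
\noindent\textbf{Algorithm 1:} $\Split(Z)$
\begin{enumerate}
\item For $x\in Z$, let $r(x)=\min\{r\ge0:\mu(B(x,r))\ge\theta\mu(Z)\}$.
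\item Scan $Z$ in nondecreasing order of $r$. Add $x$ to $N$ if $B(x,r(x))$ is disjoint from $B(z,r(z))$ for every
$z$ already in $N$.
\item Make each point with $r(x)=0$ a singleton child of scale $0$.
\item For $j\in\Z$, let $Z_j=\{x\in Z:2^j\le r(x)<2^{j+1}\}$. Choose the parity of $j$ for which the sets $Z_j$ have the
larger total mass.
\item For each $j$ of that parity, apply Definition~\ref{def:separable} with $\Delta=2^{j-1}$ to the restriction of $\mu$ to
$Z_j$. The nonempty intersections of the resulting sets with $Z_j$ are children of scale $2^j$.
\end{enumerate}
\end{framed}

\begin{lemma}
\label{lem:split}
The output of $\Split(Z)$ satisfies $|N|\le1/\theta$ and has the following properties.
\begin{enumerate}
\item[(a)] Every child $U$ has $\diam U\le\rho(U)/2$ and $\rho(U)\le\diam Z$. Moreover, there is $z(U)\in N$ with
$U\subseteq B(z(U),5\rho(U))$.
\item[(b)] Distinct children $U,U'$ satisfy $d(U,U')\ge\frac c2\max\{\rho(U),\rho(U')\}$.
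\item[(c)] The children have total mass at least $\mu(Z)/(2K)$.
\item[(d)] If $\rho(U)>0$ then $\mu(U)\le\theta\mu(Z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly $r(x)\le\diam Z$. Since $B(x,r(x))\subseteq B(y,r(x)+d(x,y))$, we also have
\begin{equation}
\label{eq:lip}
|r(x)-r(y)|\le d(x,y)\qquad\text{for all }x,y\in Z.
\end{equation}
The balls $B(z,r(z))$ with $z\in N$ are disjoint and each has mass at least $\theta\mu(Z)$, so $|N|\le1/\theta$. By the
order of the scan, every $x\in Z$ has a center $z$ with $r(z)\le r(x)$ whose ball meets $B(x,r(x))$. For this
center $d(x,z)\le2r(x)$.

For (a), a child $\{x\}$ of scale $0$ has $x\in N$, and we put $z(\{x\})=x$. If $U$ has scale $\rho=2^j$, then
$\diam U\le\rho/2$ by construction. Pick $x\in U$. Then $\rho\le r(x)\le\diam Z$, and some center is within distance
$2r(x)<4\rho$ of $x$. We take this center as $z(U)$.

For (b), assume $\rho(U)=2^j\ge\rho(U')$, as there is nothing to prove when both scales vanish. If the scales are
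equal, then $d(U,U')\ge c2^{j-1}$ by Definition~\ref{def:separable}. Otherwise the choice of parity gives $r<2^{j-1}$ on
$U'$, while $r\ge2^j$ on $U$. So $d(U,U')\ge2^{j-1}$ by \eqref{eq:lip}.

For (c), all points with $r(x)=0$ are kept. Of the other mass, step 4 keeps at least a half, and step 5 keeps at
least a $1/K$ fraction of that.

For (d), any $x\in U$ has $U\subseteq B(x,\rho(U)/2)$ and $\rho(U)/2<r(x)$. The claim follows from the minimality of $r(x)$.
\end{proof}

\section{Upper Bounds from Iterated Splitting}
\label{sec:upper}
We now apply $\Split$ recursively. The outcome is the following theorem, from which all of our upper bounds are
deduced at the end of the section.

\begin{theorem}
\label{thm:skeleton}
Let $X$ be a finite $(K,c)$-separable space with a probability measure $\mu$, let $\eps\in(0,1)$, and let $E$ be a normed
space. Suppose that every subset of $X$ with at most $(2K)^{1/\eps}$ points embeds into $E$ with distortion at most
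$D$. Then there are $Y\subseteq X$ and a probability measure $\nu$ on $Y$ with the following properties.
\begin{enumerate}
\item Every nonempty $S\subseteq Y$ satisfies
\begin{equation}
\label{eq:mass}
\nu(S)\le2K\cdot\mu\big(\{x\in X:d(x,S)\le\diam(S)/c\}\big)^{1-\eps}.
\end{equation}
\item For each $1\le p<\infty$, the set $Y$ embeds into $E\oplus_p\ell_p$ with distortion at most $CD/c$.
\item If $X$ is $\lambda$-doubling and $(K,c)=(\lambda^3,1)$, then $Y$ embeds into $E\oplus_2\ell_2^k$ with distortion at most
$CD$, for some $k\le C\eps^{-1}\log\lambda$.
\end{enumerate}
\end{theorem}

We may discard the points of mass zero and assume $|X|\ge2$. Put $\theta=(2K)^{-1/\eps}$. Build a tree with root $X$
by applying $\Split$ to every node that has at least two points. We call such nodes \emph{internal}, and write $N_Z$
for the centers of an internal node $Z$. By Lemma~\ref{lem:split}(a), if $V$ is a child of a non-root node $U$ then
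\begin{equation}
\label{eq:decay}
\rho(V)\le\diam U\le\rho(U)/2.
\end{equation}
In particular the tree is finite. Its leaves are singletons, and we let $Y$ be their union.

\subsection{The Measure}
Give the root $\nu$-mass $1$, and divide the $\nu$-mass of each internal node among its children in proportion to $\mu$.
This defines a probability measure $\nu$ on $Y$, and we write $\nu(Z)$ for $\nu(Z\cap Y)$.

\begin{lemma}
\label{lem:mass}
The measure $\nu$ satisfies \eqref{eq:mass}.
\end{lemma}
\begin{proof}
We first show by induction that $\nu(Z)\le\mu(Z)^{1-\eps}$ for every internal node $Z$. This is an equality at the root.
If it holds for $Z$, then Lemma~\ref{lem:split}(c) shows that every child $U$ of $Z$ has
\begin{equation}
\label{eq:child}
\nu(U)\le2K\,\frac{\mu(U)}{\mu(Z)}\,\nu(Z)\le2K\,\mu(U)\,\mu(Z)^{-\eps}.
\end{equation}
If $U$ is internal then $\rho(U)>0$, so $\mu(Z)\ge\mu(U)/\theta$ by Lemma~\ref{lem:split}(d). Since $2K\theta^\eps=1$, we get
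$\nu(U)\le\mu(U)^{1-\eps}$, which completes the induction.

When $S$ is a single leaf, \eqref{eq:mass} follows from \eqref{eq:child} and $\mu(Z)\ge\mu(S)$. Otherwise let $Z$ be the
lowest node containing $S$, and let $W$ be the union of the children of $Z$ that meet $S$. There are at least two
such children. So by Lemma~\ref{lem:split}(a) and (b), each of them has diameter at most
$\rho(U)/2\le\diam(S)/c$. Hence $W$ is contained in the set on the right of \eqref{eq:mass}. Summing \eqref{eq:child} over these
children and using $\mu(Z)\ge\mu(W)$ gives $\nu(S)\le2K\mu(W)^{1-\eps}$.
\end{proof}

\subsection{The Embedding}
For distinct $y,y'\in Y$, let $Z$ be the lowest node containing both, and let $U\ni y$ and $U'\ni y'$ be its children.
Define $u(y,y')=\max\{\rho(U),\rho(U')\}$. By Lemma~\ref{lem:split}(b),
\begin{equation}
\label{eq:u}
u(y,y')\le\frac2c\,d(y,y').
\end{equation}
We construct two maps. The first recovers $d$ up to an additive error proportional to $u$, and the second
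recovers $u$.

\begin{lemma}
\label{lem:F}
There is $F:Y\to E$ such that for all distinct $y,y'\in Y$,
\[
d(y,y')-12D\,u(y,y')\ \le\ \|F(y)-F(y')\|\ \le\ D\,d(y,y')+12D\,u(y,y').
\]
\end{lemma}
\begin{proof}
Each $N_Z$ has at most $(2K)^{1/\eps}$ points, so there is $f_Z:N_Z\to E$ that multiplies every distance by a factor in
$[1,D]$. Translate $f_Z$ so that it vanishes at one center. Then all of its values have norm at most $D\diam Z$. For an
internal node $Z\ni y$, let $U_Z(y)$ be the child of $Z$ that contains $y$, and set
\[
F(y)=\sum_{\text{internal }Z\ni y}f_Z\big(z(U_Z(y))\big).
\]
Let $Z,U,U'$ be as in the definition of $u=u(y,y')$. The terms from nodes strictly above $Z$ are the same for $y$ and
$y'$. By \eqref{eq:decay}, the internal nodes $V$ with $y\in V\subseteq U$ have diameters summing to at most $\rho(U)$, so their
terms have total norm at most $Du$. The same holds for $y'$. Therefore $F(y)-F(y')$ differs from
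$f_Z(z(U))-f_Z(z(U'))$ by a vector of norm at most $2Du$. Finally, Lemma~\ref{lem:split}(a) gives
$|d(z(U),z(U'))-d(y,y')|\le10u$. Both inequalities follow, as $D\ge1$.
\end{proof}

\begin{lemma}
\label{lem:H}
For each $1\le p<\infty$ there is $H:Y\to\ell_p$ such that for all distinct $y,y'\in Y$,
\[
\tfrac12\,u(y,y')\le\|H(y)-H(y')\|\le4\,u(y,y').
\]
If $X$ is $\lambda$-doubling and $(K,c)=(\lambda^3,1)$, the target can be taken to be $\ell_2^k$ with
$k\le C\eps^{-1}\log\lambda$.
\end{lemma}
\begin{proof}
In both cases we assign a unit vector $e_V$ to each non-root node $V$ of positive scale, and put
$H(y)=\sum_{V\ni y}\rho(V)e_V$. Only the nodes contained in $U$ or $U'$ contribute to $H(y)-H(y')$. By \eqref{eq:decay} their
scales sum to at most $2\rho(U)+2\rho(U')\le4u$, which is the upper bound. For the lower bound we may assume
$u=\rho(U)>0$.

For the target $\ell_p$, let the $e_V$ be distinct coordinate vectors. Then the coordinate of $H(y)-H(y')$ indexed by
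$U$ equals $u$.

Now let $X$ be doubling. Consider the children of one node $Z$ that have a given scale $\rho>0$ and a given center.
They lie in a set of diameter at most $10\rho$ and are at least $\rho/2$ apart. As $10/2^5<1/2$, there are at most
$\lambda^5$ of them. So $Z$ has at most $m=\lambda^5/\theta$ children of each positive scale. Choose
$k_0\le C\log m\le C\eps^{-1}\log\lambda$ so that $\ell_2^{k_0}$ contains at least $m$ unit vectors with pairwise distances at least
$1$, and view $\ell_2^{3k_0}$ as three copies of $\ell_2^{k_0}$. For a node $V$ of scale $2^j$, take $e_V$ to be one of these
vectors in copy number $j\bmod3$. We choose different vectors for siblings of equal scale.

Project $H(y)-H(y')$ to the copy that contains $e_U$. The terms of scale $u$ give $u(e_U-e_{U'})$ if $\rho(U')=u$, and
$ue_U$ otherwise. In either case their norm is at least $u$. The positive scales along a path in the tree are distinct
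powers of two, so the remaining terms have total norm at most $2(u/8+u/64+\cdots)=2u/7$. The projection thus has
norm at least $u/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:skeleton}]
The first part is Lemma~\ref{lem:mass}. For the others, consider the map $y\mapsto(F(y),D\cdot H(y))$. By
Lemmas~\ref{lem:F} and~\ref{lem:H} and by \eqref{eq:u},
\[
\frac{d(y,y')}{24}\ \le\ \|F(y)-F(y')\|+D\|H(y)-H(y')\|\ \le\ D\,d(y,y')+16D\,u(y,y')\ \le\ \frac{33D}{c}\,d(y,y').
\]
The middle expression is within a factor $2$ of the distance in the direct sum.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:transfer}]
Let $X$ be $(K,c)$-separable with $n$ points, and let $D$ be the largest value of $c_p(M)$ over subsets $M\subseteq X$ with
at most $(2K)^{2/\eps}$ points. If $n\le(2K)^{2/\eps}$, take $Y=X$. Otherwise apply Theorem~\ref{thm:skeleton} with
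$E=L_p$, the uniform measure, and $\eps/2$ in place of $\eps$. For singletons, \eqref{eq:mass} says that
$\nu(\{y\})\le2Kn^{-(1-\eps/2)}$. Hence
\[
|Y|\ge n^{1-\eps/2}/(2K)\ge n^{1-\eps}.
\]
Since $L_p\oplus_p\ell_p$ is isometric to a subspace of $L_p$, we have $c_p(Y)\le CD/c$.

By Lemmas~\ref{lem:doubling} and~\ref{lem:minor}, we may take $c$ to be a universal constant and $\log(2K)\le C\alpha$. This
gives the upper bound in Theorem~\ref{thm:transfer}. For $p=2$, Lemma~\ref{lem:known} gives
$D\le C\sqrt{\alpha\cdot\alpha/\eps}$, which is the upper bound in Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:hausdorff}]
A doubling space has finite dimension, and we may assume $\dim X>0$. Put $s=(1-\eps/2)\dim X$. By Frostman's lemma
for compact metric spaces \cite[Chapter 8]{Mat95}, there are a Borel probability measure $\mu$ on $X$ and $A<\infty$ such
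that $\mu(B(x,r))\le Ar^s$ for all $x$ and $r$. Let $X_i$ be a finite $(1/i)$-net of $X$, and let $\mu_i$ be the image of $\mu$
under a Borel nearest-point map onto $X_i$.

Let $K=\lambda^3$. By Lemma~\ref{lem:known} and the Johnson--Lindenstrauss lemma \cite{JL84}, every subset of $X$ with at most
$(2K)^{2/\eps}$ points embeds into a Euclidean space of dimension $C\eps^{-1}\log\lambda$ with distortion
$D\le C\eps^{-1/2}\log\lambda$. If $X$ lies in Hilbert space, we may take $D\le C$. Apply Theorem~\ref{thm:skeleton} to
$(X_i,\mu_i)$ with $\eps/2$ in place of $\eps$. We obtain sets $Y_i$, measures $\nu_i$, and maps $\Phi_i:Y_i\to\ell_2^k$ that
multiply every distance by a factor in $[1,CD]$, where $k\le C\eps^{-1}\log\lambda$ does not depend on $i$.

Translate each $\Phi_i$ so that its image contains the origin. The graphs of the maps $\Phi_i$ then lie in a fixed compact
set. Pass to a subsequence along which the graphs converge in the Hausdorff metric and the $\nu_i$ converge weakly.
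The distance bounds survive in the limit, so the limiting set is the graph of an embedding, with distortion at most
$CD$, of a closed set $Y\subseteq X$. The limiting probability measure $\nu$ is supported on $Y$.

Let $O$ be the open ball of radius $r$ around $x$. Applying \eqref{eq:mass} to $O\cap Y_i$, with $c=1$, gives
\[
\nu(O)\le\liminf_i\nu_i(O)\le\liminf_i\,2K\mu\big(B(x,3r+1/i)\big)^{1-\eps/2}\le2K\big(A(3r)^s\big)^{1-\eps/2}.
\]
By the mass distribution principle, $\dim Y\ge(1-\eps/2)s\ge(1-\eps)\dim X$.
\end{proof}

\section{Matching Lower Bounds from Composition}
\label{sec:lower}
This section proves that no loss occurred in reducing to small subsets. The one external tool is the extension
theorem of Lee and Naor \cite{LN05}, which we use in the following form. If $M$ is $\lambda$-doubling or $K_h$-minor-free,
there is $\kappa\ge1$, depending only on $\lambda$ or $h$, such that every $L$-Lipschitz map from a subset of $M$ into a Banach
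space extends to a $\kappa L$-Lipschitz map on $M$.

\begin{theorem}
\label{thm:lower}
Let $M$ be a planar, $K_h$-minor-free, or $\lambda$-doubling space with $N\ge2$ points. Let $1\le p<\infty$ and
$0<\eps\le1/(5\log(5N))$. There are arbitrarily large finite spaces $X$ in the same class such that every $Y\subseteq X$ with
$|Y|\ge|X|^{1-\eps}$ satisfies $c_p(Y)\ge c_p(M)/(4\kappa)$. If $M$ is both planar and $\lambda$-doubling, then $X$ can be taken
planar and $\lambda^2$-doubling.
\end{theorem}

We first make the distortion of $M$ robust to the deletion of points, and then amplify by composition.

\subsection{Robust Weights}

\begin{lemma}
\label{lem:robust}
There is a probability measure $w$ on $M$ such that every $A\subseteq M$ with $w(A)\ge3/4$ has $c_p(A)\ge c_p(M)/(2\kappa)$.
\end{lemma}
\begin{proof}
To each $1$-Lipschitz map $f:M\to L_p$ associate the vector with entries $\|f(x)-f(y)\|^p/d(x,y)^p$, indexed by unordered
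pairs of distinct points. The set of these vectors is bounded. It is also convex, since a convex combination with
weights $t$ and $1-t$ is realized by the $\ell_p$-sum $t^{1/p}f\oplus(1-t)^{1/p}g$. The supremum over this set of the smallest
entry equals $c_p(M)^{-p}$. By the minimax theorem, applied to its closure, there is a distribution $\pi$ on pairs such
that every $L$-Lipschitz $f:M\to L_p$ satisfies
\begin{equation}
\label{eq:dual}
\E_{\{x,y\}\sim\pi}\,\frac{\|f(x)-f(y)\|^p}{d(x,y)^p}\le\Big(\frac{L}{c_p(M)}\Big)^p.
\end{equation}
Let $w$ be the law of a uniformly random endpoint of a pair drawn from $\pi$. If $w(A)\ge3/4$, then both endpoints lie in
$A$ with probability at least $1/2$. Suppose that $f:A\to L_p$ multiplies every distance by a factor in $[1,L]$. Extend it to
a $\kappa L$-Lipschitz map on $M$. Then \eqref{eq:dual} gives $1/2\le(\kappa L/c_p(M))^p$, so $L\ge c_p(M)/(2\kappa)$.
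\end{proof}

\subsection{Composition}
Let $P$ be a finite metric space with minimum distance at least $\delta$, and for $x\in P$ let $Q_x$ be a metric space of
diameter at most $\delta/4$. The \emph{composition} $P[Q]$ is the disjoint union of the $Q_x$. Distances inside each $Q_x$ are
unchanged, and a point of $Q_x$ is at distance $d(x,y)$ from a point of $Q_y$ when $x\ne y$. Call a finite space
\emph{nearly planar} if it becomes planar after each distance is multiplied by some factor in $[1,2]$. Define
\emph{nearly $K_h$-minor-free} in the same way.

\begin{lemma}
\label{lem:compose}
If $P$ and all $Q_x$ are $\lambda$-doubling, then so is $P[Q]$. If $P$ is planar and all $Q_x$ are nearly planar, then $P[Q]$ is
nearly planar. The same holds with $K_h$-minor-free in place of planar.
\end{lemma}
\begin{proof}
A set $S$ contained in one $Q_x$ can be partitioned inside $Q_x$. Any other set $S$ has the same diameter as its projection
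to $P$, and this diameter is at least $\delta$. Partition the projection into $\lambda$ sets of diameter at most $\diam(S)/2$. Their
preimages in $S$ have diameter at most $\max\{\diam(S)/2,\delta/4\}=\diam(S)/2$.

For the second claim, take graphs that realize $P$ and the modified metrics on the $Q_x$. Glue the graph of $Q_x$ to the
graph of $P$ by identifying one point of $Q_x$ with $x$. Gluing at a single vertex preserves planarity and the absence of
a $K_h$ minor, and it does not change distances inside either graph. The new distance between points of $Q_x$ and $Q_y$
lies between $d(x,y)$ and $d(x,y)+2\cdot\delta/2\le2d(x,y)$.
\end{proof}

Rescale $M$ to have minimum distance $1$. To simulate the weights of Lemma~\ref{lem:robust}, we replace each $x\in M$ by
$m_x=\lfloor4Nw(x)\rfloor+1$ nearby points on a path. Let $\Sigma=\{(x,i):x\in M,\ 1\le i\le m_x\}$, so that $|\Sigma|\le5N$. Put
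$\eta=1/(20N)$, and define
\[
d_\Sigma\big((x,i),(y,j)\big)=
\begin{cases}
d(x,y)&\text{if }x\ne y,\\
\eta|i-j|&\text{if }x=y.
\end{cases}
\]
Let $\beta=\eta/(4\diam M)$. For $T\in\{1,2,\dots\}\cup\{\infty\}$, let $X_T$ be the set of words of length $T$ over $\Sigma$, with
\[
d(\sigma,\tau)=\beta^{t-1}d_\Sigma(\sigma_t,\tau_t),\qquad\text{where $t$ is the first position with }\sigma_t\ne\tau_t.
\]

The space $X_T$ arises from $X_{T-1}$, with $X_0$ a single point, by two compositions. First we place a copy of $X_{T-1}$,
scaled by $\beta$ and so of diameter at most $\eta/4$, at each of $m_x$ points spaced $\eta$ apart on a path. The result has diameter
at most $4N\eta\le1/4$, and we place it at the point $x$ of $M$. Paths are planar and $2$-doubling. By
Lemma~\ref{lem:compose} and induction, $X_T$ is $\lambda$-doubling if $M$ is, and it is nearly planar (nearly $K_h$-minor-free) if $M$ is
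planar ($K_h$-minor-free), for every finite $T$. The doubling argument in Lemma~\ref{lem:compose} applies equally to $X_\infty$, once we
remove the longest common prefix of the set $S$.

\begin{lemma}
\label{lem:branch}
Let $Y\subseteq X_T$ satisfy $c_p(Y)<c_p(M)/(2\kappa)$. Then for every finite $t\le T$, the words in $Y$ have at most
$(4|\Sigma|/5)^t$ distinct prefixes of length $t$.
\end{lemma}
\begin{proof}
It is enough to show that each prefix is followed in $Y$ by at most $4|\Sigma|/5$ different letters. Suppose that some prefix
is followed by more. Then fewer than $|\Sigma|/5\le N$ letters are missing. Let $A$ be the set of $x\in M$ for which some letter
$(x,i)$ does follow the prefix. Each $x\notin A$ accounts for $m_x\ge4Nw(x)$ missing letters, so $w(A)\ge3/4$. Choosing one
such word of $Y$ for each $x\in A$ gives a rescaled isometric copy of $A$ in $Y$. This contradicts Lemma~\ref{lem:robust}.
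\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Since $\log(5/4)>1/5$ and $|\Sigma|\le5N$, the assumption on $\eps$ gives
\begin{equation}
\label{eq:gap}
4|\Sigma|/5<|\Sigma|^{1-\eps}.
\end{equation}
For finite $T$ we have $|X_T|=|\Sigma|^T$. So Lemma~\ref{lem:branch} with $t=T$ shows that every $Y\subseteq X_T$ with
$|Y|\ge|X_T|^{1-\eps}$ has $c_p(Y)\ge c_p(M)/(2\kappa)$. In the doubling case we take $X=X_T$. In the other cases we take the
planar or $K_h$-minor-free metric within a factor $2$ of $X_T$. This changes distortions by at most a factor $2$, and it at
most squares the doubling constant.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:main}, \ref{thm:transfer}, and~\ref{thm:hausdorff}]
If $2\le N\le e^{1/(20\eps)}$, then $5N\le N^4\le e^{1/(5\eps)}$, so Theorem~\ref{thm:lower} applies to every $N$-point space in the
class. This proves the lower bound in Theorem~\ref{thm:transfer}.

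For the other two theorems we may assume that $\eps$ is below a small universal constant, since distortions are at least
$1$. Let $M$ be the largest Laakso graph with at most $e^{1/(20\eps)}$ vertices. By Lemma~\ref{lem:known} it is planar and
$C$-doubling, and $c_2(M)\ge1/(C\sqrt\eps)$. Theorem~\ref{thm:lower} now gives the lower bound in Theorem~\ref{thm:main}.

For Theorem~\ref{thm:hausdorff}, take $X=X_\infty$ for the same $M$ and $p=2$. It is compact and $C$-doubling. It is bi-Lipschitz
equivalent to the ultrametric in which two words that first differ at position $t$ are at distance $\beta^t$. Hence
$\dim X=\log|\Sigma|/\log(1/\beta)$. If $c_2(Y)<c_2(M)/(2\kappa)$, then by Lemma~\ref{lem:branch} the set $Y$ is covered, for every $t$,
by $(4|\Sigma|/5)^t$ sets of diameter at most $\beta^t\diam M$. By \eqref{eq:gap},
\[
\dim Y\le\frac{\log(4|\Sigma|/5)}{\log(1/\beta)}<(1-\eps)\dim X.\qedhere
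\]
\end{proof}

\end{document}
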